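\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title{Combinatorial Walrasian Equilibrium via the Assignment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial Walrasian equilibrium (CWE), a seller groups indivisible items
into bundles and prices the bundles so that all buyers can receive their favorite
collections at once. Feldman, Gravin and Lucier proved that, for arbitrary monotone
valuations, any allocation can be converted in polynomial time, using demand queries,
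into a CWE that retains half of its social welfare.

We give a shorter proof of this theorem. Each buyer is treated as a unit-demand buyer
whose outside option is the best of her remaining choices, evaluated at fixed reserve
prices. We solve the resulting assignment problem, turn the outside option of one
unassigned buyer into a new bundle, and repeat at most $2n$ times, where $n$ is the
number of buyers. The only result used without proof is the classical primal--dual
solution of the assignment problem.
\end{abstract}

\section{Introduction}

A seller of indivisible items would like to post prices at which the buyers' requests
are compatible and the resulting allocation is efficient. When some items are
complements, prices on individual items may not achieve this. The subject of this
paper is a theorem stating that a seller who may also bundle items, and leave some
unsold, can always get within a factor of two.

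\paragraph{Background: Combinatorial Walrasian Equilibrium.}
A Walrasian equilibrium exists when valuations are gross substitutes, but it can fail
to exist otherwise \cite{KC82,GS99}. Feldman, Gravin and Lucier \cite{FGL} introduced
the CWE as a remedy. The seller partitions the items and prices each part. Every buyer
must receive a collection of parts that is best for her among all collections,
including those that use parts sold to others. The market need not clear.

The main theorem of \cite{FGL} converts any allocation into a CWE with at least half
of its welfare. Its proof has two stages. The first analyzes an ascending auction with
small price increments, which may take exponential time. The second obtains polynomial
time from a different algorithm with two subroutines. One raises prices as far as
possible, and is verified by comparison with a continuous process. The other displaces
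buyers recursively, and is shown to halt by means of an ordering that the first
subroutine produces.

\paragraph{Our Results.}
We prove the same theorem with one short algorithm.

\medskip
\noindent{\bf Result (2-approximation for social welfare).}
\emph{For any monotone valuations and any allocation $\mathbf Y$, a CWE
$(\mathbf X,\mathbf p)$ with $\SW(\mathbf X)\ge\frac12\SW(\mathbf Y)$ can be computed
in polynomial time with demand queries.}
\medskip

The equilibrium is exact, and the oracle model is that of \cite{FGL}. The gain is in
the proof and not in efficiency: we use $O(n^4)$ queries, where a direct count for the
algorithm of \cite{FGL} gives $O(n^3)$. The logarithmic revenue guarantee of
\cite{FGL} needs only the output of the welfare theorem, so it can equally be derived
from our algorithm. We do not repeat that derivation.

\paragraph{Our Techniques.}
The difficulty in an ascending auction is that competition and bundling interact. While
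the price of a bundle rises, its holder may come to prefer a set of several other
bundles, whose prices are also rising. We remove this interaction. We keep a list of
bundles that must be sold, and we evaluate every choice other than a single listed
bundle at \emph{reserve prices that never change}. The best such choice is then one
number per buyer, an outside option, and what remains is an ordinary assignment problem.

Actual prices are at least the reserves, so a buyer who does not prefer her outside
option does not prefer any set that it represents. If an unassigned buyer has a
profitable outside option, we list it as a new bundle \emph{at its reserve price},
discarding any surcharges on its parts. This is a discount, but it attracts nobody
away from her bundle, since every outside option already accounted for that set at that
price. Thus we need no price increments, price-raising subroutine, displacement chains
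or tie-breaking rules.

\paragraph{Related Work.}
The closest work is \cite{FGL}, and our description of it follows the conference
version. We take three ideas from it: reserves equal to half of the values in
$\mathbf Y$, merging a desired set into one bundle, and the welfare bound obtained by
adding revenue to utility. Our contribution is the reduction to assignment problems
with outside options, which replaces the rest of that proof.

We know of no other proof of the theorem. Dobzinski, Feldman, Talgam-Cohen and
Weinstein \cite{DFTW} use the algorithm of \cite{FGL} as a black box to study
equilibria that clear the market, a question also considered by Feldman and Lucier
\cite{FL}. Our partial equilibria are a unit-demand analogue of those in \cite{DFTW}.
Cohen-Addad, Eden, Feldman and Fiat \cite{CEFF} show that posting the half-value prices
to buyers who arrive one by one secures half of the welfare. That outcome need not be a
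CWE, because a late buyer may want a bundle that is already sold.

The link between assignment duality and equilibrium prices is due to Shapley and Shubik
\cite{SS}, and Lemma~\ref{lem:max} is a variant of their observation that equilibrium
prices form a lattice. Guruswami et al.\ \cite{GHKKKM} used unit-demand equilibria with
reserve prices for envy-free pricing.

\section{Model and Preliminaries}

There is a nonempty finite set $M$ of items and a set $N=\{1,\dots,n\}$ of buyers.
Buyer $i$ has a monotone valuation $v_i:2^M\to\R_{\ge0}$ with $v_i(\emptyset)=0$. An
\emph{allocation} $\mathbf X=(X_0,X_1,\dots,X_n)$ splits $M$ into disjoint, possibly
empty sets, with $X_0$ unsold. Its welfare is $\SW(\mathbf X)=\sum_{i\in N}v_i(X_i)$.
Given prices $p(X_k)\ge0$, with $p(\emptyset)=0$, the pair $(\mathbf X,\mathbf p)$ is a
\emph{CWE} if
\[
v_i(X_i)-p(X_i)\;\ge\;v_i\Big(\bigcup_{k\in K}X_k\Big)-\sum_{k\in K}p(X_k)
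\qquad\text{for all $i\in N$ and $K\subseteq\{0,\dots,n\}$.}
\]

A \emph{demand query} presents a buyer with a partition of $M$ and nonnegative prices
on its parts. It returns a union of parts that maximizes her value minus the total
price, with ties broken arbitrarily. Like the algorithm of \cite{FGL}, ours also
evaluates $v_i$ on given sets. Such \emph{value queries} can be simulated by
polynomially many demand queries \cite{BN}. For statements about running time, values
are rationals of polynomial length.

\subsection{Assignment markets}

An \emph{assignment market} has a set $\cL$ of goods, real values $f_i(B)$ for $i\in N$
and $B\in\cL$, and a real outside option $w_i$ for each buyer. An \emph{assignment} is
an injection $\sigma:\cL\to N$, so \emph{every} good has a holder. At prices
$q\in\R^{\cL}$, the \emph{payoff} of buyer $i$ is $f_i(B)-q_B$ if she holds $B$, and
$w_i$ if she holds nothing. She is \emph{satisfied} if her payoff equals the largest
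possible one,
\[
u_i(q)=\max\Big\{w_i,\ \max_{B\in\cL}\big(f_i(B)-q_B\big)\Big\}.
\]
We call $(\sigma,q)$ an \emph{equilibrium} if all buyers are satisfied, and a
\emph{partial equilibrium} if all holders are.

\begin{fact}[\cite{Kuhn,SS}; see \cite{Sch}]\label{fact}
An assignment market with $|\cL|\le n$ has an equilibrium $(\tau,x)$, possibly with
negative prices, and one can be computed in polynomial time.
\end{fact}

This is linear programming duality for the assignment problem. The program
\[
\max\ \sum_{i,B}f_i(B)z_{iB}+\sum_i w_iz_{i0}
\quad\text{s.t.}\quad
\sum_i z_{iB}=1\ \ \forall B,\qquad z_{i0}+\sum_B z_{iB}=1\ \ \forall i,\qquad z\ge0
\]
has an integral optimum $\tau$. Its dual minimizes $\sum_Bx_B+\sum_i\pi_i$ subject to
$\pi_i\ge u_i(x)$, and complementary slackness says that the payoff of each buyer $i$
is $\pi_i$.

The next lemma keeps prices nonnegative. We write $q\vee x$ for the coordinatewise
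maximum.

\begin{lemma}\label{lem:max}
If $(\sigma,q)$ is a partial equilibrium and $(\tau,x)$ is an equilibrium, then
$(\tau,q\vee x)$ is an equilibrium.
\end{lemma}

\begin{proof}
Let $y=q\vee x$ and $\delta_B=y_B-x_B\ge0$. Raising prices from $x$ to $y$ increases no
$u_i$. If $\delta_B>0$, then $q_B=x_B+\delta_B$, and the buyer $i=\sigma(B)$ has
\[
u_i(y)\le u_i(q)=f_i(B)-x_B-\delta_B\le u_i(x)-\delta_B .
\]
Since $\sigma$ is injective, $\sum_iu_i(y)\le\sum_iu_i(x)-\sum_B\delta_B$. The
right-hand side is the total payoff under $(\tau,y)$. No buyer's payoff there exceeds
$u_i(y)$, so each payoff equals $u_i(y)$.
\end{proof}

\section{Social Welfare Approximation}

Fix an allocation $\mathbf Y$. Adding $Y_0$ to $Y_1$ does not lower the welfare, so
assume $Y_0=\emptyset$. Call the nonempty sets $Y_j$ \emph{blocks}. For a union $S$ of
blocks, define its \emph{reserve} and its \emph{net value} to buyer $i$ by
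\[
r(S)=\tfrac12\sum_{j:\,Y_j\subseteq S}v_j(Y_j),\qquad f_i(S)=v_i(S)-r(S).
\]

The algorithm keeps a \emph{list} $\cL$ of disjoint bundles, each a nonempty union of
blocks. A block that lies in no listed bundle is \emph{free}. The listed bundles and
the free blocks form a partition $\Gamma$ of $M$. An \emph{alternative} is a union of
parts of $\Gamma$ that is not itself a listed bundle; in particular, $\emptyset$ is an
alternative. The \emph{market of $\cL$} is the assignment market with goods $\cL$,
values $f_i(B)$, and outside options
\[
w_i=\max\{f_i(S): S\text{ is an alternative}\}\ \ge\ 0 .
\]
A price $q_B$ in this market is a surcharge on top of the reserve $r(B)$.

\begin{algorithm}[ht]
\caption{CWE by repeated assignment}\label{alg}
\begin{algorithmic}[1]
\STATE $\cL\leftarrow\emptyset$; $q\leftarrow$ the empty vector
\LOOP
  \STATE\label{l:out} For each buyer $i$, find $w_i$ and an alternative $S_i$ with
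         $f_i(S_i)=w_i$
  \STATE\label{l:eq} Find an equilibrium $(\tau,x)$ of the market of $\cL$, and set
         $q\leftarrow q\vee x$
  \IF{some buyer $a$ holds nothing under $\tau$ and has $w_a>0$}
     \STATE\label{l:list} $\cL\leftarrow\{B\in\cL:B\not\subseteq S_a\}\cup\{S_a\}$;
            \ $q_{S_a}\leftarrow0$ (the remaining bundles keep their surcharges)
  \ELSE
     \STATE Give each $B\in\cL$ to $\tau(B)$ at price $p(B)=r(B)+q_B$
     \STATE Let $X_0$ be the union of the free blocks, set $p(X_0)=r(X_0)$, and stop
  \ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:inv}
In every round, line~\ref{l:eq} can be carried out, and it leaves $(\tau,q)$ an
equilibrium of the market of $\cL$ with $q\ge0$.
\end{lemma}

\begin{proof}
Surcharges start at zero and are changed only by taking maxima, so $q\ge0$. It suffices
to show that each round begins with $q$ belonging to a partial equilibrium. Then
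$|\cL|\le n$, and Fact~\ref{fact} and Lemma~\ref{lem:max} apply. In the first round
this is trivial.

Suppose that $(\tau,q)$ is an equilibrium and line~\ref{l:list} is executed. Give $S_a$
to $a$, and leave each remaining bundle with its holder. These buyers keep their
payoffs, since $a$ had $w_a$ and now has $f_a(S_a)-0=w_a$. Moreover, no buyer's largest
possible payoff goes up:
\begin{itemize}
\item The remaining bundles have unchanged surcharges.
\item The new bundle $S_a$ was an alternative, so it offers buyer $i$ at most the old
      $w_i$.
\item Every new alternative was an alternative before, so $w_i$ does not increase.
      Indeed, $\Gamma$ is unchanged or coarser, and a bundle dropped from the list is
      a proper subset of the part $S_a$, so it is not a union of parts.
\end{itemize}
Hence all holders are still satisfied.
\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} stops within $2n$ rounds and returns a CWE $(\mathbf X,\mathbf p)$
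with $\SW(\mathbf X)\ge\frac12\SW(\mathbf Y)$.
\end{theorem}

\begin{proof}
\emph{Termination.} In line~\ref{l:list}, $S_a$ is a nonempty alternative, so it is a
single free block or a union of at least two parts. Thus the number of free blocks or
the number of parts of $\Gamma$ decreases, and neither ever increases. The first case
occurs at most $n$ times and the second at most $n-1$ times.

\emph{Equilibrium.} Consider the last round, and write $u_i=u_i(q)$. By
Lemma~\ref{lem:inv} every buyer is satisfied, and a buyer who holds nothing has
$w_i=0$. Hence $v_i(X_i)-p(X_i)=u_i$ for all $i$. Let $S$ be any union of the sets
$X_0,\dots,X_n$. If $S$ is a listed bundle, buying it gives buyer $i$ utility
$f_i(S)-q_S\le u_i$. Otherwise $S$ is an alternative. It costs at least $r(S)$ because
$q\ge0$, so it gives her utility at most $f_i(S)\le w_i\le u_i$.

\emph{Welfare.} A free block $Y_j$ is an alternative, so $u_j\ge f_j(Y_j)=r(Y_j)$. All
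$u_i$ are nonnegative, and therefore $\sum_iu_i\ge r(X_0)$. Each sold bundle is priced
at its reserve or higher. Hence
\[
\SW(\mathbf X)=\sum_{i\in N}u_i+\sum_{i\in N}p(X_i)
\;\ge\;r(X_0)+r(M\setminus X_0)=\tfrac12\SW(\mathbf Y).\qedhere
\]
\end{proof}

Taking $\mathbf Y$ to be optimal gives the existence statement of \cite{FGL}.

\begin{corollary}
Every market with monotone valuations has a CWE whose welfare is at least half of the
optimum.
\end{corollary}

\section{Poly-time Implementation}

It remains to carry out line~\ref{l:out} with demand queries. We force a set into the
buyer's answer by offering it free of charge.

\begin{lemma}\label{lem:query}
A buyer's best alternative can be found with $O(n^2)$ demand and value queries.
\end{lemma}

\begin{proof}
Call $K$ a \emph{seed} if it is a free block or the union of two distinct listed
bundles. There are $O(n^2)$ seeds, and the nonempty alternatives are exactly the unions
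of parts that contain a seed. For each seed $K$, ask buyer $i$ for her demand $A$ over
$\Gamma$, with the parts inside $K$ priced at zero and all others at their reserves. By
monotonicity, $A\cup K$ is also a demanded set. At these prices, a union of parts
$S\supseteq K$ gives her utility $f_i(S)+r(K)$. So $A\cup K$ maximizes $f_i$ among all
such $S$. Return the best of these sets and $\emptyset$.
\end{proof}

\begin{theorem}
Algorithm~\ref{alg} runs in polynomial time and makes $O(n^4)$ demand and value queries.
\end{theorem}

\begin{proof}
There are at most $2n$ rounds. Each applies Lemma~\ref{lem:query} to $n$ buyers, reads
at most $n^2$ values $f_i(B)$, and solves one assignment problem. The data of that
problem are net values, which do not depend on $q$. Every coordinate of $q$ is zero or
a coordinate of some computed $x$. Thus all numbers have polynomial length.
\end{proof}

\section{Open Problems}

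Our argument leaves the constant where it was. There are markets in which no CWE
attains more than a $2/3+\varepsilon$ fraction of the optimal welfare, and the authors
of \cite{FGL} conjectured that $2/3$ is the right answer. The factor $1/2$ enters our
proof only through the choice of reserves, and one may ask whether better reserves and
a better initial partition can improve it. A smaller question is whether the outside
options can be updated between rounds with fewer queries than recomputing them takes.

\end{document}
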